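\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\begin{document}

\title{A shorter proof of the exact packing theorem for directed circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guenin and Thomas characterized, by excluded minors, the digraphs in which
every subdigraph has as many disjoint circuits as it takes vertices to meet
all its circuits. We give a shorter proof of their theorem. It rests on the
same published results as the original, but replaces three separate analyses
of the trisum operation by one gluing lemma and one exchange argument.
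\end{abstract}

\maketitle

\section{Introduction}

All digraphs here are finite, with loops and parallel edges allowed, and their
paths and circuits are directed. Undirected graphs are simple. A \emph{digon}
is a circuit of length two. A \emph{packing} $P$ is a set of vertex-disjoint
circuits; we also regard it as a subdigraph, but $|P|$ always counts its
circuits. A \emph{transversal} is a set of vertices that meets every circuit.
We write $\nu(D)$ for the largest size of a packing in $D$ and $\tau(D)$ for
the smallest size of a transversal, so that $\nu(D)\le\tau(D)$. If equality
holds in every subdigraph of $D$, then $D$ \emph{packs}.

An edge $uv$ with $u\ne v$ is \emph{special} if no other edge leaves $u$ or no
other edge enters $v$. The \emph{minors} of $D$ are the digraphs that arise
from its subdigraphs by successive contractions of special edges. Replacing
each edge of an undirected odd circuit by a digon gives an \emph{odd double
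circuit}. The digraph $F_7$ has vertex set $\mathbb Z_7$ and edges from $i$ to
$i+1$ and to $i+3$ for every $i$. Call a digraph \emph{clean} if none of its
minors is isomorphic to an odd double circuit or to $F_7$. We prove the
following theorem of Guenin and Thomas~\cite{GT}.

\begin{theorem}\label{main}
A digraph packs if and only if it is clean.
\end{theorem}

The ``only if'' part is easy. Contracting a special edge changes neither $\nu$
nor $\tau$. An odd double circuit on $2k+1$ vertices has $\nu=k$ and
$\tau=k+1$. In $F_7$ every circuit has length at least three, so $\nu\le2$;
and each vertex lies on only three of the seven circuits $(i,i+3,i+6)$, so
$\tau\ge3$.

For the converse we use, as \cite{GT} does, the Lucchesi--Younger theorem and
the characterization of bipartite graphs with a Pfaffian orientation. These
tools reduce the problem to a digraph made of three pieces glued at four
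vertices. That case occupies most of \cite{GT}, and it is the part that we
shorten. No result of \cite{GT} is assumed.

Section~\ref{related} compares the two proofs. Sections~\ref{conn}
to~\ref{braces} carry out the reduction, and Sections~\ref{large}
and~\ref{cube} settle the remaining case. We close with some remarks in
Section~\ref{conclusion}.

\section{Related results}\label{related}

Reed, Robertson, Seymour and Thomas~\cite{RRST} showed that $\tau$ is bounded
by a function of $\nu$ in all digraphs. For planar digraphs and edge-disjoint
circuits there is an exact relation, the planar dual form of the theorem of
Lucchesi and Younger~\cite{LY}.

\begin{theorem}\label{LY}
In a planar digraph, the largest number of edge-disjoint circuits equals the
least number of edges meeting all circuits.
\end{theorem}

The only earlier proof of Theorem~\ref{main} known to us is that of \cite{GT},
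and we owe a good deal to it. Sections~\ref{conn} to~\ref{braces} follow its
outline, apart from Proposition~\ref{digon}. Lemma~\ref{glue} is a reworking
of \cite[Lemma~8.1]{GT}. The devices of adding edges across a separation and
of attaching a cube also come from there; in particular, the argument for
Claim~\ref{c3} below appears in the proof of \cite[Proposition~8.2]{GT}.

There are three differences. First, \cite{GT} treats three positions of a
perfect matching relative to the separation, each with its own gluing lemma.
We cut off a piece that the matching does not join to the separating vertices,
and we allow the terminals of that piece to coincide. One lemma then covers all
three positions. Second, the four edges added across the separation fall into
two pairs that can be handled independently, which makes the lemma short.
Third, the induction breaks down when the piece cut off is a cube, and
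\cite{GT} needs a long analysis at that point. We observe that a cube yields a
digon, and that a minimal counterexample with a digon has all indegrees and
outdegrees equal to two. A single exchange between two packings then finishes
the proof. The count behind this observation is modelled on Lov\'asz's
proof~\cite{Lov} of the Lucchesi--Younger theorem.

\section{Strong 2-connectivity}\label{conn}

The \emph{size} of a digraph $D$ is $|V(D)|+|E(D)|$. A \emph{minimal
counterexample} is a clean digraph with $\nu<\tau$ whose size is as small as
possible. Minors of clean digraphs are clean, so every smaller clean digraph
packs. Our task is to show that there is no minimal counterexample.

Let $D$ be one. Since $\nu(D\setminus v)=\tau(D\setminus v)\ge\tau(D)-1\ge
\nu(D)$ for each vertex $v$,
\begin{equation}\label{avoid}
\text{every vertex of $D$ is avoided by some maximum packing.}
\end{equation}
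Hence $D$ has no loops, and so it has at least three vertices. By minimality
it has no parallel edges. It is strongly connected, because $\nu$ and $\tau$
are additive over strong components. A strongly connected digraph is
\emph{strongly $2$-connected} if it stays strongly connected when any one
vertex is deleted.

\begin{proposition}\label{twoconn}
A minimal counterexample $D$ is strongly $2$-connected. In particular, all its
indegrees and outdegrees are at least two.
\end{proposition}

\begin{proof}
Otherwise there are a vertex $v$ and a partition of $V(D)-\{v\}$ into nonempty
sets $X_1,X_2$ with no edge from $X_2$ to $X_1$. Put $n_t=\nu(D[X_t])$; then
$\nu(D)=n_1+n_2$ by \eqref{avoid}. Let $F$ be the set of edges from $X_1$ to
$X_2$. For $S\subseteq F$, form $H_1(S)$ from $D[X_1\cup\{v\}]$ by adding an
edge $xv$ for each $xy\in S$, and form $H_2(S)$ from $D[X_2\cup\{v\}]$ by
adding an edge $vy$ for each $xy\in S$. The digraph $H_1(F)$ is a minor of $D$:
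in $D[X_2\cup\{v\}]$ keep only a spanning tree directed towards $v$, and
contract it. By symmetry $H_2(F)$ is a minor as well. Thus both pack. Also
$\nu(H_t(\emptyset))=n_t$, since $H_t(\emptyset)$ is disjoint from $D[X_{3-t}]$.

Let $S_t$ consist of those $f\in F$ with $\nu(H_t(\{f\}))=n_t$. If some
$f\in F$ lay in neither $S_1$ nor $S_2$, we could take packings of size $n_t+1$
in $H_t(\{f\})$ for $t=1,2$ and merge their circuits through $v$ into one
circuit through $f$. This would give $\nu(D)>n_1+n_2$. So $S_1\cup S_2=F$.

A packing in $H_t(S_t)$ uses at most one added edge. Hence $\nu(H_t(S_t))=n_t$,
and $H_t(S_t)$ has a transversal $T_t$ of size $n_t$. A circuit of $D$ that
lies in neither $H_1(\emptyset)$ nor $H_2(\emptyset)$ passes through $v$ and
exactly one edge $f\in F$, and it meets $T_t$ if $f\in S_t$. Therefore
$T_1\cup T_2$ is a transversal of $D$ of size at most $\nu(D)$, a contradiction.
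\end{proof}

\begin{proposition}\label{digon}
Let $Z$ be a digon with vertices $a,b$ in a minimal counterexample $D$. Let
$P_a$ and $P_b$ be any maximum packings that avoid $a$ and $b$, respectively.
Then the edge sets of $Z$, $P_a$ and $P_b$ partition $E(D)$, all indegrees and
outdegrees of $D$ equal two, $P_a$ uses every vertex but $a$, and $P_b$ uses
every vertex but $b$.
\end{proposition}

\begin{proof}
List $Z$, the circuits of $P_a$ and the circuits of $P_b$. The list has
$2\nu(D)+1$ entries, and each vertex lies on at most two of them. If an edge
$e$ lay on none, then $2\tau(D\setminus e)\ge 2\nu(D)+1$, although
$D\setminus e$ packs. So the list covers every edge. By
Proposition~\ref{twoconn}, each vertex therefore lies on exactly two entries,
which enter it by different edges and leave it by different edges. All the
assertions follow.
\end{proof}

\section{Planarity}\label{planar}

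Let $M$ be a perfect matching of a graph $G$ with bipartition $(A,B)$. The
digraph $D(G,M)$ is formed by directing all edges from $A$ to $B$ and then
contracting those in $M$. Its size is $|E(G)|$, and every digraph without loops
and parallel edges has this form. A vertex of $G$ lends its name to the vertex
of $D(G,M)$ into which it is contracted.

\begin{corollary}\label{planarcor}
If $G$ is planar, then $\nu(D(G,M))=\tau(D(G,M))$.
\end{corollary}

\begin{proof}
Direct the edges of $M$ from $B$ to $A$ and the other edges of $G$ from $A$ to
$B$. The circuits of the resulting planar digraph $H$ correspond to those of
$D(G,M)$. Every vertex of $H$ has indegree one or outdegree one, so
edge-disjoint circuits of $H$ give a packing in $D(G,M)$. The tails of a set of
edges meeting all circuits of $H$ give a transversal of $D(G,M)$. Now apply
Theorem~\ref{LY}.
\end{proof}

\section{Braces}\label{braces}

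A \emph{brace} is a connected bipartite graph on at least four vertices in
which every matching with at most two edges extends to a perfect matching. It
is a standard consequence of Hall's theorem that a bipartite graph $G$ with at
least four vertices and a perfect matching $M$ is a brace exactly when $D(G,M)$
is strongly $2$-connected.

A subgraph $L$ of $G$ is \emph{central} if $G\setminus V(L)$ has a perfect
matching. We say that $G$ \emph{contains} $H$ if some central subgraph of $G$
arises from a copy of $H$ by subdividing each edge an even number of times. The
\emph{Heawood graph} is the incidence graph of the Fano plane. It is cubic and
has girth six. Its perfect matchings are all equivalent under automorphisms,
and each of them yields the digraph $F_7$. The \emph{cube} is $K_{4,4}$ minus a
perfect matching; it is a planar brace.

Let $G_1,\dots,G_k$ be bipartite graphs, any two of which intersect in the same
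circuit $C$ of length four. Suppose that $C$ is central in each $G_i$ and that
each $G_i$ has a vertex outside $C$. Delete any set of edges of $C$, possibly
empty, from their union. The result is a \emph{$4$-sum} of these graphs
\emph{along $C$} if $k=2$, and a \emph{trisum} if $k=3$.

We need two published theorems. The first combines results of
Little~\cite{Lit} and of Seymour and Thomassen~\cite{ST}; see
\cite[Section~7]{RST} for the translation between graphs and digraphs. The
second is due to McCuaig~\cite{McC} and to Robertson, Seymour and Thomas
\cite[1.3 and Section~6]{RST}; its last sentence is \cite[6.7]{RST}.

\begin{theorem}\label{little}
A bipartite graph $G$ with a perfect matching $M$ contains $K_{3,3}$ if and
only if $D(G,M)$ has an odd double circuit as a minor.
\end{theorem}

\begin{theorem}\label{structure}
For a brace $G$ other than the Heawood graph, the following are equivalent:
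\begin{itemize}
\item[\rm(i)] $G$ does not contain $K_{3,3}$;
\item[\rm(ii)] $G$ can be built from planar braces by $4$-sums;
\item[\rm(iii)] $G$ can be built from planar braces by trisums.
\end{itemize}
If they hold, then $G$ does not contain the Heawood graph.
\end{theorem}

Call a brace \emph{tame} if it is not the Heawood graph and satisfies these
conditions.

\begin{corollary}\label{tame}
A brace $G$ with a perfect matching $M$ is tame if and only if $D(G,M)$ is clean.
\end{corollary}

\begin{proof}
If $D(G,M)$ is clean, then $G$ is not the Heawood graph, and it is tame by
Theorem~\ref{little}. Conversely, let $G$ be tame. By Theorem~\ref{little} we
need only exclude an $F_7$ minor. Subdigraphs of $D(G,M)$ correspond to central
subgraphs of $G$, and contracting a special edge corresponds to contracting
both edges at a vertex of degree two. An $F_7$ minor would thus produce the
Heawood graph by these operations. As that graph is cubic, $G$ would contain it
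\cite[4.2]{RST}, contrary to Theorem~\ref{structure}.
\end{proof}

The next lemma collects some known properties of tame braces.

\begin{lemma}\label{sums}
\mbox{}
\begin{itemize}
\item[\rm(i)] If two tame braces intersect in a circuit of length four, then
their union is a tame brace.
\item[\rm(ii)] A nonplanar tame brace is a trisum of three tame braces.
\item[\rm(iii)] A tame brace with more than four vertices has minimum degree at
least three, and it is a cube or has at least ten vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G_1,\dots,G_k$ and $C$ be as in the definition of the sums, and choose a
perfect matching of their union that has two edges in $C$. The $k$
corresponding digraphs pairwise intersect in one digon. Their union is strongly
$2$-connected if and only if each of them is. Indeed, they still share a vertex
after any one vertex is deleted; and a detour that leaves one of them and
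returns can be replaced by an edge of the digon. So $G_1\cup\dots\cup G_k$ is a
brace if and only if every $G_i$ is.

In a brace every circuit of length four is central, and the Heawood graph has
no such circuit. Thus (i) follows from Theorem~\ref{structure}(ii). Similarly
(ii) follows from Theorem~\ref{structure}(iii), since restoring the deleted
edges of $C$ to a brace leaves it a brace.

The degree bound in (iii) comes from strong $2$-connectivity. On six vertices
it forces $K_{3,3}$. A trisum has at least ten vertices, so a tame brace on
eight vertices is planar. It then has at most twelve edges, and hence it is
cubic and is a cube.
\end{proof}

If $G$ is a trisum of $G_1,G_2,G_3$ along $C$, we call the sets
$W_i=V(G_i)-V(C)$ its \emph{sides}. Each side has equally many vertices in $A$
and in $B$, because $C$ is central. Consequently,
\begin{equation}\label{balance}
\begin{gathered}
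\text{every perfect matching of $G$ matches as many vertices of $V(C)\cap A$}\\
\text{as of $V(C)\cap B$ into any given side.}
\end{gathered}
\end{equation}
A side is \emph{closed} if the matching $M$ under consideration matches no
vertex of $C$ into it.

\begin{proposition}\label{setup}
Let $D$ be a minimal counterexample. Then $D=D(G,M)$, where $G$ is a trisum of
tame braces $G_1,G_2,G_3$ along a circuit $C$. Every vertex of $C$ has a
neighbour in every side. Each side $W_i$ has at least four vertices, with
equality only if $G_i$ is a cube. At least one side is closed.
\end{proposition}

\begin{proof}
Write $D=D(G,M)$. Then $G$ is a brace by Proposition~\ref{twoconn}, tame by
Corollary~\ref{tame}, and nonplanar by Corollary~\ref{planarcor}.
Lemma~\ref{sums} now gives everything but the last assertion. By
\eqref{balance}, $M$ matches at least two vertices of $C$ into each side that
is not closed, and $C$ has only four vertices.
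\end{proof}

From now on the vertices of $C$ are $u_1,v_1,u_2,v_2$ in this order, with
$u_1,u_2\in A$. The next two sections prove the following two statements.

\begin{proposition}\label{nolarge}
In the setting of Proposition~{\rm\ref{setup}}, no closed side has more than
four vertices.
\end{proposition}

\begin{proposition}\label{somelarge}
In the setting of Proposition~{\rm\ref{setup}}, some closed side has more than
four vertices.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}, assuming these propositions]
The ``only if'' part was shown in the Introduction. The two propositions
contradict each other, so there is no minimal counterexample. Hence $\nu=\tau$
in every clean digraph, and every clean digraph packs.
\end{proof}

\section{Trisums I: a large closed side}\label{large}

We begin with a lemma about an arbitrary digraph $D$. Let $X\subseteq V(D)$,
and let $u_1,u_2,v_1,v_2$ be vertices outside $X$ with $u_1\ne u_2$ and
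$v_1\ne v_2$. We allow $u_i=v_j$. Suppose that every edge entering $X$ has tail
$u_1$ or $u_2$, and every edge leaving $X$ has head $v_1$ or $v_2$. Put
$D_1=D\setminus X$. Form $D_2$ from $D[X]$ by adding four distinct vertices
$u_1',u_2',v_1',v_2'$, an edge $u_i'x$ for each edge $u_ix$ entering $X$, and
an edge $xv_j'$ for each edge $xv_j$ leaving $X$.

Let $K=\{11,12,21,22\}$, and call $\{11,22\}$ and $\{12,21\}$ the
\emph{diagonals}. For $S\subseteq K$, form $D_1(S)$ from $D_1$ by adding a new
edge $u_iv_j$ for each $ij\in S$, and form $D_2(S)$ from $D_2$ by adding a new
edge $v_j'u_i'$ for each $ij\in S$. These edges are called \emph{links}, and we
identify them with the elements of $S$. Two links from different diagonals
share a head or a tail, so
\begin{equation}\label{onediag}
\text{the links used by a packing all belong to one diagonal.}
\end{equation}
For a diagonal $\Delta$ and $t\in\{1,2\}$, form $D_t^\Delta$ from $D_t(\Delta)$
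by subdividing each of its two links once and joining the two new vertices by a
digon.

\begin{lemma}\label{glue}
If $D_t(K)$ and $D_t^\Delta$ pack for $t=1,2$ and both diagonals $\Delta$, then
$\nu(D)=\tau(D)$.
\end{lemma}

\begin{proof}
Put $n_t=\nu(D_t)$ and $n=n_1+n_2$, so that $\nu(D)\ge n$. Let $R_t$ be the set
of $e\in K$ with $\nu(D_t(\{e\}))>n_t$.

\begin{claim}\label{c1}
If $P_t$ is a packing in $D_t(S)$ that uses every link in $S$, for $t=1,2$,
then $\nu(D)\ge|P_1|+|P_2|-|S|$.
\end{claim}

\begin{cproof}
By \eqref{onediag} we may assume that $|S|$ is $1$ or $2$. Delete the links
from $P_1\cup P_2$, and identify $u_i'$ with $u_i$ and $v_j'$ with $v_j$. The
result is a packing in $D$. The circuits without links survive, and those with
links are replaced by at least one circuit. This is enough unless both $P_1$
and $P_2$ have two circuits with links, and then those four circuits are
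replaced by two.
\end{cproof}

\begin{claim}\label{c2}
If $S_1\cup S_2=K$, then $\tau(D)\le\nu(D_1(S_1))+\nu(D_2(S_2))$.
\end{claim}

\begin{cproof}
As $D_t(K)$ packs, $D_t(S_t)$ has a transversal $T_t$ of size $\nu(D_t(S_t))$.
Let $T\subseteq V(D)$ be the image of $T_1\cup T_2$ under the above
identification, and suppose that some circuit of $D$ avoids $T$. It does not
lie within $X$. Each of its passages through $X$ corresponds to a path in
$D_2\setminus T_2$ from some $u_i'$ to some $v_j'$. For such a passage
$ij\notin S_2$, and so $ij\in S_1$. Replacing each passage by its link gives a
circuit of $D_1(S_1)$ that avoids $T_1$, which is impossible.
\end{cproof}

\begin{claim}\label{c3}
For $S\subseteq K$ we have $\nu(D_t(S))\le n_t+2$, with equality if and only if
$S\cap R_t$ includes a diagonal.
\end{claim}

\begin{cproof}
At most $n_t$ circuits of a packing are free of links, so the bound follows
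from \eqref{onediag}. If a packing attains it, then the two links of a diagonal
lie on different circuits. Discarding either circuit shows that the other link
is in $R_t$.

Conversely, let $\Delta=\{e,f\}\subseteq R_t$ be a diagonal, and let $a,b$ be
the vertices of $D_t^\Delta$ that subdivide $e,f$. A transversal of
$D_t^\Delta$ contains $a$ or $b$, say $a$. It needs at least
$\nu(D_t(\{f\}))=n_t+1$ further vertices for the circuits that avoid $a$. Since
$D_t^\Delta$ packs, it has a packing of size $n_t+2$. In this packing $a$ and
$b$ must lie on two different circuits, so the edges between them are unused.
Hence $\nu(D_t(\Delta))=n_t+2$.
\end{cproof}

Suppose that $\nu(D)<\tau(D)$. Claim~\ref{c2} with $S_1=K$ and $S_2=\emptyset$
gives $\tau(D)\le n+2$. By Claims~\ref{c1} and~\ref{c3}, then, $R_1\cap R_2$
includes no diagonal. From each diagonal included in $R_1$ pick one element
outside $R_2$, and let $S$ be the set of elements picked. Then
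$\nu(D_2(S))=n_2$ by \eqref{onediag}, and $\nu(D_1(K-S))\le n_1+1$ by
Claim~\ref{c3}. Thus $\tau(D)\le n+1$ by Claim~\ref{c2}, and so $\nu(D)=n$.
Claim~\ref{c1} now shows that $R_1\cap R_2=\emptyset$.

We split each diagonal $\Delta$ into sets $\Delta_1,\Delta_2$ with
$\nu(D_t(\Delta_t))=n_t$ for $t=1,2$. If $\Delta\subseteq R_1$, take
$\Delta_1=\emptyset$ and $\Delta_2=\Delta$. This works because a packing of
size $n_2+1$ in $D_2(\Delta)$ would use both links, as
$\Delta\cap R_2=\emptyset$, and then Claims~\ref{c1} and~\ref{c3} would give
$\nu(D)\ge n+1$. The case $\Delta\subseteq R_2$ is symmetric. Otherwise each of
the disjoint sets $R_1,R_2$ has at most one element in $\Delta$, and we split
$\Delta$ into singletons with $\Delta_t\cap R_t=\emptyset$.

Let $S_t$ be the union of the sets $\Delta_t$ over the two diagonals. Then
$\nu(D_t(S_t))=n_t$ by \eqref{onediag}, and Claim~\ref{c2} gives
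$\tau(D)\le n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nolarge}]
Suppose that $W_3$ is closed and $|W_3|>4$. Let $X\subseteq V(D)$ be the set
into which $W_3$ is contracted. Together with $u_1,u_2,v_1,v_2$ it satisfies
the assumptions made at the start of this section. We show that the digraphs
$D_t(K)$ and $D_t^\Delta$ are clean and smaller than $D$. They then pack, and
Lemma~\ref{glue} contradicts $\nu(D)<\tau(D)$.

Put $J_1=G_1\cup G_2$, $C_1=C$ and $M_1=M\cap E(J_1)$. Put $J_2=G_3\cup Q$,
where $Q$ is a cube that intersects $G_3$ in $C$, and let $C_2$ be the circuit
$Q\setminus V(C)$. Let $M_2$ consist of the edges of $M$ inside $W_3$ and the
four edges between $C$ and $C_2$. By Lemma~\ref{sums}(i), $J_t$ is a tame
brace, and $M_t$ is a perfect matching of it because $W_3$ is closed. So
$D(J_t,M_t)$ is clean by Corollary~\ref{tame}. It has $D_t(K)$ as a subdigraph,
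with the links supplied by the edges of $C_t$, except that a link of $D_1(K)$
may be a loop or be parallel to another edge. Adding loops or parallel edges
keeps a digraph clean, so $D_t(K)$ is clean.

Next let $Q_t$ be a cube that intersects $J_t$ in $C_t$. The brace
$J_t\cup Q_t$ is tame as well. There are two ways to extend $M_t$ to a perfect
matching of it, each using two opposite edges of $Q_t\setminus V(C_t)$. The two
resulting clean digraphs have $D_t^\Delta$ as a subdigraph, one for each
diagonal $\Delta$.

It remains to compare sizes. Let $w_i$ be the number of edges of $G$ with an
end in $W_i$. Every vertex of $W_i$ has degree at least three, and at least
four edges join $W_i$ to $C$, so $2w_i\ge3|W_i|+4$. Hence $w_1,w_2\ge8$ and
$w_3>8$. The size of $D$ is $|E(G)|\ge w_3+16$, while $D_1$ has size
$|E(G)|-w_3$ and $D_2$ has size $w_3+4$. Passing from $D_t$ to $D_t(K)$ or
$D_t^\Delta$ adds at most $8$ to the size, and so these digraphs are smaller
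than $D$.
\end{proof}

\section{Trisums II: a closed cube}\label{cube}

\begin{proof}[Proof of Proposition~\ref{somelarge}]
Suppose that every closed side has four vertices, and let $W_3$ be closed. Then
$G_3$ is a cube, so $W_3$ is contracted to a digon $Z$ of $D$, with vertices
$a,b$ say. After exchanging $v_1$ and $v_2$ if necessary, the other edges of
$D$ at $a$ and $b$ are $u_1a$, $av_1$, $u_2b$ and $bv_2$. By \eqref{avoid} we
may choose $P_a$ and $P_b$ as in Proposition~\ref{digon}. Then $P_b$ uses
$u_1a$ and $av_1$, and $P_a$ uses $u_2b$ and $bv_2$.

By the same proposition $G$ is cubic. So at each vertex of $C$ there is exactly
one edge of $G$ to each side, and no other edge. Of these three edges one is in
$M$, one in $P_a$ and one in $P_b$. The edges of $P_a$, together with the edge
of $M$ contracted to $a$, form a perfect matching of $G$. By \eqref{balance} it
matches $u_1$ and $v_1$ into the same side, which we may take to be $W_2$. Thus
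$M$ matches both into $W_1$. In the same way, $P_b$ matches $u_2$ and $v_2$
into one of $W_1,W_2$, and $M$ matches both into the other.

Assume first that $M$ matches $u_2$ and $v_2$ into $W_1$. Then $W_2$ is closed,
and so it too is contracted to a digon $Z'$. The packing $P_a$ uses both
vertices of $Z'$ and enters $V(Z')$ just once, from $u_1$. Hence its circuit
through $u_1$ includes $V(Z')$. Replacing that circuit by $Z'$ gives a maximum
packing that avoids both $a$ and $u_1$, contrary to Proposition~\ref{digon}.

Thus $M$ matches $u_2$ and $v_2$ into $W_2$. For $i=1,2$ let $U_i$ be the set
of vertices of $D$ that arise from edges of $M$ with an end in $W_i$. Then
$U_1$, $U_2$ and $\{a,b\}$ partition $V(D)$, and $u_i,v_i\in U_i$. Exactly four
edges join $U_1$ and $U_2$:
\[
u_1\to U_2\ \text{ and }\ U_2\to v_1\ \text{ in }P_a,
\qquad
u_2\to U_1\ \text{ and }\ U_1\to v_2\ \text{ in }P_b.
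\]
Call a circuit \emph{inner} if it lies in $D[U_1]$ or $D[U_2]$, and
\emph{outer} otherwise. Every outer circuit of $P_a$ or $P_b$ passes through
$u_1$ or $u_2$. So the total number $r$ of outer circuits in $P_a$ and $P_b$ is
at most four.

The part of $P_a$ in $U_1$ consists of inner circuits and a path from $v_1$ to
$u_1$; close this path through $a$. The part of $P_b$ in $U_2$ consists of
inner circuits and a path from $v_2$ to $u_2$; close this path through $b$.
Together these parts form a packing $P$ that uses every vertex. Since all
indegrees and outdegrees are two, the edges not in $P$ form a second packing
$P'$. Every inner circuit of $P_a$ or $P_b$ belongs to $P$ or $P'$. If $r'$ is
the total number of outer circuits in $P$ and $P'$, then
\[
2\nu(D)\ \ge\ |P|+|P'|\ \ge\ 2\nu(D)-r+r'.
\]
Now $P$ has two outer circuits. In $P'$, the digon $Z$ and the circuits through
$u_1$ and $u_2$ are outer, so $r'\ge4$. It follows that $r=r'=4$.

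Because $r=4$, the vertices $u_1$ and $u_2$ lie on different circuits of $P_a$
and on different circuits of $P_b$. Hence $P_a$ has a path from $u_1$ to $v_1$
with interior in $U_2-\{u_2\}$, and $P_b$ has a path from $v_1$ to $u_1$ in
$D[U_1]$. The union of these two paths is a circuit of $P'$ that passes through
$u_1$ and avoids $u_2$. So $P'$ has three outer circuits and $r'\ge5$, a
contradiction.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Concluding remarks}\label{conclusion}

Theorem~\ref{main} and Corollary~\ref{tame} also give the structural
description found in \cite{GT} for the strongly $2$-connected case: if $G$ is a
brace and $M$ is any perfect matching of $G$, then $D(G,M)$ packs exactly when
$G$ can be built from planar braces by trisums.

Like the original proof, ours depends on Theorem~\ref{structure}, which
supplies the separation and singles out $F_7$. We do not know how to avoid that
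theorem. A possible first step is Proposition~\ref{digon}, whose proof uses
only minimality. It would be interesting to deduce from it directly that a
minor-minimal digraph that does not pack and has a digon is an odd double
circuit.

\end{document}
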